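\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, tikz}
\usepackage[colorlinks=true, citecolor=violet]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Conv}{Conv}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Boundary homoclinic points for Lozi maps]{Boundary homoclinic points for Lozi maps: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kilassa Kvaternik classified the homoclinic points of the fixed point $X$ of an orientation-reversing Lozi map for parameters on the boundary of the set where such points exist. They form the orbit of a point $Z$, the orbit of a point $V$, both orbits, or the orbit of a segment from $V$ to an iterate of $Z$. We give a short, self-contained proof. It uses a triangle that the unstable manifold cannot enter and a convex set that contains all of the unstable manifold in the right half-plane. The global shape of the stable manifold plays no role. The same two sets show that homoclinic points do exist at every boundary parameter.
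\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The piecewise affine homeomorphisms of the plane
\begin{equation*}
L_{a,b}(x,y)=(1+y-a|x|,\ bx)
\end{equation*}
were proposed by Lozi \cite{lozi} as a tractable model of the H\'enon maps. We take the parameters in the strip $a>0$, $0<b<1$. Then $L_{a,b}$ has a fixed point $X$ in the first quadrant, and a point other than $X$ is \emph{homoclinic} if it lies on both the stable manifold $W_X^s$ and the unstable manifold $W_X^u$. Let $\mathcal H$ be the set of pairs $(a,b)$ for which there is a homoclinic point, and let $\partial\mathcal H$ be its boundary in the strip.

When $X$ is a saddle, its unstable eigenline meets the $x$-axis at a point $Z$, and its stable eigenline meets the $y$-axis at a point $V$. Our purpose is to give a short proof of the following result.

\begin{theorem}[Kilassa Kvaternik {\cite[Theorem 1.1]{kk}}]\label{thm:main}
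If $(a,b)\in\partial\mathcal H$, then the homoclinic points for $X$ form one of these sets:
\begin{enumerate}
\item the orbit of $Z$;
\item the orbit of $V$;
\item the union of these two orbits;
\item the union of all iterates of a straight segment whose endpoints are $V$ and an iterate of $Z$.
\end{enumerate}
\end{theorem}

The theorem describes the last tangencies in the Lozi family; the first ones were described by Ishii \cite{ishii}. The only earlier proof we know is that of \cite{kk}; the subsequent papers \cite{kk2,kk3} deal with parameters outside $\mathcal H$. That proof determines the zigzag shape of $W_X^s$ from a recurrence for slopes, locates the further corners of $W_X^s$, and treats isolated intersections and intersections along segments by two separate case analyses.

None of these steps is needed here. Every homoclinic orbit passes through the boundary of one explicit triangle, which $W_X^u$ does not enter when $(a,b)\in\partial\mathcal H$. We enclose the part of $W_X^u$ in the right half-plane in a convex set, and show that the forward images of this set also miss the triangle. It follows that only the orbits of $Z$ and $V$ can be homoclinic and meet the $y$-axis, and the four alternatives then come out together. The theorem also asserts that there \emph{is} a homoclinic point at each boundary parameter. The argument in \cite{kk} starts from such a point; we prove its existence by showing that $\mathcal H$ is closed in the strip.

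We rely on no earlier results about Lozi maps, but we do borrow ideas. From \cite{kk} come the notation, the reduction to homoclinic points on the $y$-axis, the distinction according to whether the right branch of $W_X^u$ reaches that axis, and the use of the unstable manifold of the second fixed point as an obstacle, together with the point $D$ below. Invariant polygons spanned by iterates of $Z$ go back to Misiurewicz \cite{mis}; see Simpson \cite{simpson} for related trapping polygons. Convex hulls of the even and of the odd iterates of $Z$, and the convergence of these iterates to a period-two orbit, were used by Misiurewicz and \v Stimac \cite{ms} when the iterates alternate between the half-planes forever. Our triangle is a turnstile lobe in the sense of transport theory \cite{mmp,rw}.

Section \ref{sec:prelim} collects formulas and notation. In Section \ref{sec:main}, the triangle is introduced in Subsection \ref{subsec:triangle} and the convex set in Subsection \ref{subsec:convex}. Homoclinic points are classified in Subsection \ref{subsec:class}, and their existence is established in Subsection \ref{subsec:closed}, which ends with the proof of Theorem \ref{thm:main}.

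\section{Preliminaries}\label{sec:prelim}

\subsection{Lozi maps}\label{subsec:lozi}

Write $L=L_{a,b}$ and $T^k=L^k(T)$ for a point $T$ and $k\in\mathbb Z$. The sets $W_X^s$ and $W_X^u$ consist of the points $T$ with $T^k\to X$ as $k\to+\infty$ and as $k\to-\infty$, respectively. If $a+b\le1$, then $L$ does not increase distances in the norm $\max\{|x|,|y|/b\}$, so $W_X^u=\{X\}$ and $(a,b)\notin\mathcal H$. \emph{Unless stated otherwise, we assume $a+b>1$.}

Put $L_\pm(x,y)=(1+y\mp ax,\ bx)$. Then $L$ maps $\{x\ge0\}$ onto $\{y\ge0\}$ by $L_+$, and $\{x\le0\}$ onto $\{y\le0\}$ by $L_-$. It multiplies areas by $b$, and its fixed points are
\begin{equation*}
X=\frac{(1,b)}{1+a-b},\qquad Y=\frac{(1,b)}{1-a-b}.
\end{equation*}
Define $\lambda,\mu>0$ by $\lambda-\mu=a$ and $\lambda\mu=b$; then $\mu<1<\lambda$. The eigenvalues are $-\lambda,\mu$ at $X$ and $\lambda,-\mu$ at $Y$. The stable and unstable eigenlines at $X$ and $Y$ are the zero sets of the following affine functions:
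\begin{align*}
s_X&=y-\lambda x+\tfrac{\lambda}{1+\lambda}, & s_X\circ L_+&=-\lambda s_X,\\
u_X&=y+\mu x-\tfrac{\mu}{1-\mu}, & u_X\circ L_+&=\mu u_X,\\
s_Y&=y+\lambda x+\tfrac{\lambda}{\lambda-1}, & s_Y\circ L_-&=\lambda s_Y,\\
u_Y&=y-\mu x+\tfrac{\mu}{1+\mu}, & u_Y\circ L_-&=-\mu u_Y.
\end{align*}
The first coordinate of $L$ is the smaller of the first coordinates of $L_+$ and $L_-$. Hence
\begin{equation}\label{eq:ineq}
u_X\circ L\le\mu u_X,\qquad s_Y\circ L\le\lambda s_Y,\qquad s_X\circ L=\max_\pm\, s_X\circ L_\pm .
\end{equation}

We will use the points
\begin{equation*}
Z=\bigl(\tfrac1{1-\mu},0\bigr),\quad Z^{-1}=\bigl(0,\tfrac{\mu}{1-\mu}\bigr),\quad V=\bigl(0,-\tfrac{\lambda}{1+\lambda}\bigr),\quad D=\tfrac{(1,-b)}{(1+\lambda)(1+\mu)}.
\end{equation*}
The point $Z^1$ has first coordinate $\frac{1-\lambda}{1-\mu}<0$, and $D$ is the common zero of $s_X$ and $u_Y$.

The even and the odd forward iterates of the segment from $X$ to $Z$ sweep out the two branches $W_X^{u+}$ and $W_X^{u-}$ of $W_X^u$. Thus $W_X^u$ is a polygonal line with an injective continuous parametrization by $\mathbb R$ in which $L$ acts as $t\mapsto-\lambda t$. By \eqref{eq:ineq}, the half-plane $\mathcal N=\{u_X\le0\}$ satisfies
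\begin{equation*}
L(\mathcal N)\subset\mathcal N,\qquad W_X^u\subset\mathcal N.
\end{equation*}
The manifold $W_X^s$ is the union of the backward iterates of the half-line from $V$ through $X$.

Let $\rho$ be the half-line from $D$ through $Y$. It lies below the $x$-axis, so $L^{-1}$ contracts it towards $Y$. Therefore
\begin{equation}\label{eq:rho}
\rho\cap W_X^u=\emptyset .
\end{equation}
The points $D^{-k}$, $k\ge1$, lie in the open third quadrant, between $D$ and $Y$, and converge to $Y$.

\subsection{Notation}\label{subsec:notation}

The coordinates of a point $T$ are $T_x$ and $T_y$. The origin is $O$, so that $O^1=(1,0)$, and we put $E=(0,-b/a)$. The closed first and third quadrants are $\mathcal Q_1$ and $\mathcal Q_3$. We write $\overline{AB}$ for a straight segment, $[A,B]^u$ for a subarc of $W_X^u$, and $\Int$, $\Cl$, $\Conv$ for interior, closure and convex hull. In this notation,
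\begin{equation}\label{eq:triangles}
\begin{aligned}
\mathcal N\cap\mathcal Q_1&=\Conv\{O,Z,Z^{-1}\},\\
L(\mathcal Q_3)\cap\{x\ge0\}&=\Conv\{O,O^1,E\}.
\end{aligned}
\end{equation}

\section{Boundary homoclinic points}\label{sec:main}

\subsection{A triangle avoided by the unstable manifold}\label{subsec:triangle}

Let $\mathcal T$ be the open triangle with vertices $D$, $V$, $D^{-1}$; see Figure \ref{fig}. Its closure lies in $\{y<0\}$. The functions $u_Y$, $s_X\circ L_+$ and $s_X\circ L_-$ vanish on the sides $\overline{DD^{-1}}$, $\overline{DV}$ and $\overline{VD^{-1}}$, respectively. Each is negative at the opposite vertex, because $\mu<\lambda$ and $s_X\circ L_+-s_X\circ L_-=2a\lambda x$. So, by \eqref{eq:ineq},
\begin{equation}\label{eq:T}
\mathcal T=\{u_Y<0\}\cap\{s_X\circ L<0\}\subset\{s_X>0\}.
\end{equation}

Put $\tau=\overline{DV}\cup\overline{VD^{-1}}$. Its image $\overline{DD^1}$ is a fundamental domain of the lower branch of $W_X^s$. The upper branch is a half-line that meets $\mathcal N$ only at $X$. In view of \eqref{eq:rho}, \emph{every homoclinic orbit has exactly one point on $\tau$, and every point of $W_X^u\cap\partial\mathcal T$ is a homoclinic point on $\tau\setminus\{D,D^{-1}\}$.}

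\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.2, every node/.style={font=\small}]
\fill[blue!8] (0,0.632)--(1.632,0)--(0,-1.049)--cycle;
\fill[red!25] (0.245,-0.184)--(0,-0.661)--(-0.245,-0.374)--cycle;
\draw[->, gray] (-1.7,0)--(1.85,0) node[below]{$x$};
\draw[->, gray] (0,-1.3)--(0,1.3) node[left]{$y$};
\draw[teal, thick] (0.245,-0.184)--(-1.5,-0.860) node[left]{$\rho$};
\draw[red, thick] (-0.245,-0.374)--(0,-0.661)--(0.95,1.189) node[right]{$W_X^s$};
\draw[blue, thick] (-0.447,-0.136)--(-0.049,0)--(-1.545,1.230)--(1.632,0)
  --(-0.181,-1.165)--(0.924,-0.037)--(0.166,-0.337);
\fill (0.554,0.417) circle (0.012) node[above left]{$X$};
\fill (-0.761,-0.574) circle (0.012) node[above left]{$Y$};
\fill (1.632,0) circle (0.012) node[above]{$Z$};
\fill (0,0.632) circle (0.012) node[above right]{$Z^{-1}$};
\fill (-1.545,1.230) circle (0.012) node[left]{$Z^1$};
\fill (-0.181,-1.165) circle (0.012) node[left]{$Z^2$};
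\fill (-0.447,-0.136) circle (0.012) node[left]{$Z^3$};
\fill (0,-1.049) circle (0.012) node[below right]{$R$};
\fill (0,-0.661) circle (0.012) node[below left]{$V$};
\fill (0.245,-0.184) circle (0.012) node[above left]{$D$};
\fill (-0.245,-0.374) circle (0.012);
\node at (-0.32,-0.51) {$D^{-1}$};
\fill[blue] (0.166,-0.337) circle (0.012);
\node at (-0.06,-0.42) {$\mathcal T$};
\node at (0.8,0.14) {$\mathcal C$};
\end{tikzpicture}
\caption{The triangle $\mathcal T$, the convex set $\mathcal C$ and the arc $[Z^3,Z^4]^u$ (blue) for $a=1.56$, $b\approx0.75378$, a boundary pair computed in \cite{kk}. Here $r=2$ and $Z^4\in\overline{DV}$.}
\label{fig}
\end{figure}

\begin{df}
Let $\kappa=\min\{s_X,u_Y\}$. A pair $(a,b)$ with $a+b>1$ is \emph{non-crossing} if $\kappa\ge0$ on $W_X^{u-}$ and $\kappa\le0$ on $W_X^{u+}$.
\end{df}

\begin{lem}\label{lem:noncrossing}
If $a+b>1$ and $(a,b)\notin\Int\mathcal H$, then $(a,b)$ is non-crossing.
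\end{lem}

\begin{proof}
The zero set of $\kappa$ is the union of $\rho$ and the half-line from $D$ through $X$, which lies in $W_X^s$. If $(a,b)\notin\mathcal H$, then $\kappa$ therefore has no zero on $W_X^u\setminus\{X\}$, and the claim follows from $\kappa(Z)<0<\kappa(Z^{-1})$. In general, the condition reads $(-1)^n\kappa\bigl(L^n((1-t)X+tZ)\bigr)\le0$ for all $n\ge0$ and $t\in[0,1]$, so it passes to limits of parameters.
\end{proof}

\begin{lem}\label{lem:avoid}
For a non-crossing pair, $W_X^u\cap\mathcal T=\emptyset$, and $s_Y>0$ on $W_X^u$.
\end{lem}

\begin{proof}
If $T\in\mathcal T$, then $\kappa$ is negative at both $T$ and $T^1$ by \eqref{eq:T}. If $T\in W_X^u$, then one of these two points is on $W_X^{u-}$. This proves the first claim.

Suppose that $W_X^u$ meets $\{s_Y\le0\}$. This half-plane is forward invariant by \eqref{eq:ineq}, so both branches meet it. Follow each branch from $X$ to its first point on the line $\{s_Y=0\}$. On that line $\kappa$ is positive above $Y$ and negative below $Y$, so $Y$ lies strictly between the two points. The arc of $W_X^u$ and the segment joining these points bound a polygon, which contains all points of $\{s_Y>0\}$ close to $Y$.

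The function $s_Y$ is positive at the vertices of $\mathcal T$, hence on $\mathcal T$, hence on $L^{-k}(\mathcal T)$ for all $k\ge0$. So the connected set $L^{-k}(\mathcal T)$ misses the boundary of the polygon. Its closure contains $D^{-k}$, so for large $k$ it lies inside the polygon. This is impossible, since its area is $b^{-k}$ times that of $\mathcal T$.
\end{proof}

\subsection{Structure of the unstable manifold}\label{subsec:convex}

The orbit of $Z$ starts by alternating between $\{x>0\}$ and $\{x\le0\}$. Let $r$ be the first time it fails to do so, that is, the least $n\ge1$ such that $n$ is odd and $Z^n_x>0$, or $n$ is even and $Z^n_x\le0$. Put $r=\infty$ if there is no such $n$. Note that $r\ge2$. The affine map $\Phi=L_-\circ L_+$ preserves orientation, and induction gives
\begin{equation}\label{eq:edges}
Z^{2j}=\Phi^j(Z),\quad [Z^{2j-2},Z^{2j}]^u=\Phi^j\bigl(\overline{Z^{-2}Z}\bigr)\qquad(0\le 2j\le r).
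\end{equation}
We define a point $R$ and a set $\mathcal C\subset\mathcal N\cap\{x\ge0\}$ as follows.
\begin{itemize}
\item If $r$ is odd or infinite, then $R=O$ and
\[
\mathcal C=\Conv\bigl(\{O,Z^{-1}\}\cup\{Z^{2j}\colon 0\le2j<r\}\bigr).
\]
In this case we also use the subset $\mathcal C_0=\Conv\bigl(\{O^1\}\cup\{Z^{2j}\colon 0\le2j<r\}\bigr)$.
\item If $r=2m$, then $R$ is the point of $\overline{Z^{2m-2}Z^{2m}}$ on the $y$-axis, and $\mathcal C$ is the closed polygon bounded by $[Z^{-1},R]^u$ and $\overline{RZ^{-1}}$.
\end{itemize}
In both cases $\mathcal C$ meets the $y$-axis in $\overline{RZ^{-1}}$. The next lemma holds for all pairs with $a+b>1$.

\begin{lem}\label{lem:convex}
The set $\mathcal C$ is convex and has the following properties.
\begin{enumerate}
\item $W_X^u\cap\{x\ge0\}\subset\mathcal C$.
\item If $r$ is odd or infinite, then $\mathcal C_0\cup L(\mathcal C)$ is forward invariant and contains $W_X^u$.
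\item If $T\in\overline{RZ^{-1}}$ and $T\ne Z^{-1}$, then the first forward iterate of $T$ in $\{x>0\}$, if there is one, lies in $\Int\mathcal C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be odd or infinite. Then $L(\mathcal C)\subset\mathcal N\cap\{y\ge0\}$ is the convex hull of $O^1$, $Z$ and the points $Z^{2j+1}$ with $0\le2j<r$. By \eqref{eq:triangles}, its part in $\{x\ge0\}$ lies in $\mathcal C$, and its part on the $y$-axis lies in $\overline{OZ^{-1}}$. Its part in $\{x\le0\}$ therefore lies in the convex hull of $O$, $Z^{-1}$ and those of the listed points that belong to $\{x\le0\}$. These are the $Z^{2j+1}$ with $2j+1<r$, and for them $2j+2<r$, as $r$ is not even. So this part is mapped into $\mathcal C_0$, and $\mathcal C_0\cup L(\mathcal C)$ is forward invariant. It contains $\overline{XZ}=L\bigl(\overline{XZ^{-1}}\bigr)$, which gives (2) and (1).

Let $r=2m$. The vertices of $\mathcal C$ are $Z^{-1},Z,Z^2,\dots,Z^{2m-2},R$. The interior angles at $Z^{-1}$, $R$ and $Z$ are less than $\pi$, because $\mathcal C\subset\mathcal N\cap\{x\ge0\}$ and $u_X(Z^2)=2a\mu Z^1_x<0$. By \eqref{eq:edges}, the boundary turns in the same direction at each $Z^{2j}$, $j<m$, as it does at $Z$. Hence $\mathcal C$ is convex, and
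\begin{equation}\label{eq:halfplanes}
\mathcal C=\{x\ge0\}\cap\bigcap_{j=0}^m\Phi^j(\mathcal N),
\end{equation}
with one side for each of these $m+2$ half-planes. The point $R^{-1}\in\overline{Z^{2m-3}Z^{2m-1}}$ satisfies $y>0$ and $1+y+ax=0$. Thus $R_y<-b/a$, and $E$ lies strictly between $R$ and $Z^{-1}$.

To prove (1) we use only \eqref{eq:halfplanes} and the fact that $Z,Z^{-1},E\in\mathcal C$. By convexity, $\mathcal C$ contains both triangles \eqref{eq:triangles}. Let $T\in\mathcal C$, and let $T^n$ be its next iterate in $\{x\ge0\}$. If $n=1$, then $T^n\in\mathcal N\cap\mathcal Q_1$. If $n=2$, then $T^n\in\mathcal N\cap\Phi(\mathcal C)$. If $n\ge3$, then $T^n\in L(\mathcal Q_3)$. In each case $T^n\in\mathcal C$. Since the backward orbit of any point of $W_X^u$ eventually stays in $\overline{Z^{-1}Z}\subset\mathcal C$, this gives (1).

For (3), note that $\mathcal C$ contains $O$, $Z$, and points on both sides of the $x$-axis (below it, $Z^2$ or $R$). So the points strictly between $O$ and $Z$, including $O^1$, lie in $\Int\mathcal C$. If $T^1_x>0$, then $T^1$ is such a point. Otherwise $T_y\le-1$, so $r$ is even and $T^1\in\mathcal Q_3$. The first iterate in $\{x>0\}$ then lies in $\Conv\{O,O^1,E\}\setminus\overline{OE}\subset\Int\mathcal C$.
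\end{proof}

The central step is to pass from $W_X^u$ to the whole of $\mathcal C$.

\begin{lem}\label{lem:key}
For a non-crossing pair, $L^k(\mathcal C)\cap\mathcal T=\emptyset$ for all $k\ge1$. If moreover $r$ is even and $(a,b)\notin\mathcal H$, the same holds with $\Cl\mathcal T$ in place of $\mathcal T$.
\end{lem}

\begin{proof}
Let $r$ be odd or infinite. We have $s_X(O^1)<0$ and
\begin{equation}\label{eq:sign}
-\lambda s_X(Z^{2j})=s_X(Z^{2j+1})\ge\kappa(Z^{2j+1})\ge0\qquad(0\le2j<r).
\end{equation}
So $\mathcal C_0$ misses $\mathcal T$ by \eqref{eq:T}. So does $L(\mathcal C)\subset\{y\ge0\}$, and Lemma \ref{lem:convex}(2) gives the claim.

Let $r=2m$, and let $\mathcal S$ stand for $\mathcal T$ or $\Cl\mathcal T$, according to the claim being proved. In either case $\mathcal S$ misses $W_X^u$. Suppose that $L^{-k}(\mathcal S)$ meets $\mathcal C$, with $k\ge1$ minimal. Then $k\ge2$, as $L(\mathcal C)\subset\{y\ge0\}$. We will construct a barrier that keeps the forward orbit of $R$ in $\mathcal Q_3$.

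The set $L^{-k}(\mathcal S)$ is connected, misses $W_X^u$, and has $D^{-k}\notin\mathcal C$ in its closure. It therefore meets $\partial\mathcal C$ at a point $T$ of the $y$-axis strictly between $R$ and $Z^{-1}$. By Lemma \ref{lem:convex}(3) and the minimality of $k$, the points $T,T^1,\dots,T^{k-1}$ lie in $\{x\le0\}$.

We may assume that $T^2_x\le0$ as well. Indeed, otherwise $k=2$ and $T^2\in\overline{O^1E}\cap\mathcal S$. On $\overline{O^1E}$ we have $u_Y<0$, since $b/a>\mu$, and $s_X$ increases towards $E$, since $s_X(O^1)<0\le s_X(T^2)$. Hence $\overline{T^2E}\subset\mathcal S$ by \eqref{eq:T}. The preimage of this segment under $L^2$ runs down the $y$-axis from $T$ to $E^{-2}$ and cannot contain $R\in W_X^u$. So we can replace $T$ by $E^{-2}$.

Now $T^1_x\le-1/a$, and the broken line
\begin{equation*}
\beta=\overline{TD^{-k}}\cup\overline{D^{-k}T^1}
\end{equation*}
crosses $\mathcal Q_3$ from the negative $y$-axis to the negative $x$-axis. Its two segments are mapped affinely, by $L^k$ and $L^{k-1}$ respectively, onto $\overline{T^kD}$ and $\overline{D^{-1}T^k}$, because all earlier iterates of their endpoints lie in $\{x\le0\}$. These images are contained in $\mathcal S\cup\rho$, so $\beta$ misses $W_X^u$.

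Let $\mathcal B=\{tB\colon B\in\beta,\ t>1\}$ be the unbounded component of $\mathcal Q_3\setminus\beta$. It contains $R$ and $R^1$, since $R$ is below $T$. The function $1+y+ax$ is nonpositive at the three vertices of $\beta$, hence on $\mathcal B$; that is, $L(\mathcal B)\subset\mathcal Q_3$. Consequently, an arc of $W_X^u$ that lies in $\mathcal Q_3$ and contains $R$ or $R^1$ lies in $\mathcal B$, and its image lies in $\mathcal Q_3$.

The arc $[Z^{2m-1},R^1]^u=L\bigl(\overline{Z^{2m-2}R}\bigr)$ is a straight segment in $\{x\le0\}$. Hence $[R,R^2]^u=\overline{RZ^{2m}}\cup\overline{Z^{2m}R^2}$, and this arc lies in $\mathcal Q_3$ because its vertices do. If $[R,R^{2j}]^u\subset\mathcal Q_3$, the previous paragraph puts first $[R^1,R^{2j+1}]^u$ and then $[R^2,R^{2j+2}]^u$ in $\mathcal Q_3$, so $[R,R^{2j+2}]^u\subset\mathcal Q_3$. By induction, $R^n\in\mathcal Q_3$ for all $n\ge0$. Then $s_Y(R^n)=\lambda^ns_Y(R)\to+\infty$ by Lemma \ref{lem:avoid}, whereas $s_Y$ is bounded above on $\mathcal Q_3$. This is a contradiction.
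\end{proof}

\subsection{Tangential points and segments}\label{subsec:class}

\begin{lem}\label{lem:axis}
For a non-crossing pair, a homoclinic orbit that meets the $y$-axis is the orbit of $Z$ or of $V$.
\end{lem}

\begin{proof}
Suppose that some other homoclinic orbit meets the $y$-axis. Let $T$ be its last point on that axis, and let $T^k$ be its point on $\tau$. The forward iterates of $\tau$ lie in $\overline{DX}$, the set $\tau\cup\overline{DX}$ meets the $y$-axis only at $V$, and $T^1_y=0$. Hence $k\ge2$.

By Lemma \ref{lem:convex}(1), $T\in\overline{RZ^{-1}}\setminus\{Z^{-1}\}$. No $T^j$ with $1\le j<k$ lies in $\Int\mathcal C$, for otherwise $L^{k-j}(\mathcal C)$ would be a neighborhood of $T^k\in\partial\mathcal T$, contrary to Lemma \ref{lem:key}. By Lemma \ref{lem:convex}(3) and the choice of $T$, the points $T^1,\dots,T^{k-1}$ lie in $\{x<0\}$. In particular $T_y<-1$, so $r=2m$ is even. Moreover, near $T$,
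\begin{equation*}
L^k(x,y)=L_-^{k-1}\bigl(L(x,y)\bigr)=L_-^k\bigl(x,\ y-ax-a|x|\bigr).
\end{equation*}

The point $T^k$ is not a vertex of $\mathcal T$. Let $\ell$ be the line spanned by the side that contains it. The line $L_-^{-k}(\ell)$ passes through $T$ and through $D^{-k}$ or $D^{-k-1}$, so it is not vertical. Thus, near $T$, the set $L^{-k}(\mathcal T)$ is one of the two sides of a V-shaped graph
\begin{equation*}
y=T_y+cx+a|x|.
\end{equation*}
By Lemma \ref{lem:key} this set misses $\overline{RZ^{-1}}$. So it is the lower side, and $T=R$. Since $T$ is not an iterate of $Z$, it is an inner point of the segment $\overline{Z^{2m-2}Z^{2m}}\subset W_X^u$. But a segment passing through the corner of such a graph has points below the graph arbitrarily near the corner. Hence $W_X^u$ meets $L^{-k}(\mathcal T)$, contrary to Lemma \ref{lem:avoid}.
\end{proof}

\begin{theorem}\label{thm:class}
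For a non-crossing pair in $\mathcal H$, the homoclinic points form one of the four sets listed in Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Call a homoclinic point \emph{regular} if it is not an iterate of $Z$ or $V$. If there are no regular points, then one of (1), (2), (3) holds. Otherwise, let $T$ be any regular point on $\tau$, and let $\eta$ be the side of $\mathcal T$ that has $T$ as an inner point. By Lemma \ref{lem:axis}, $L$ is affine near every point of the orbit of $T$, so $T$ is an inner point of a straight subarc of $W_X^u$. This subarc misses $\mathcal T$, so near $T$ it runs along $\eta$.

Let $\alpha$ be the maximal subarc of $W_X^u$ that contains $T$ and lies in $\eta$. It does not contain two points of one orbit, so its parameter interval is bounded, and $\alpha$ is a nondegenerate closed segment. Its endpoints are homoclinic and lie on different orbits. They are not regular, since otherwise the previous paragraph would extend $\alpha$. Therefore $\alpha=\overline{VZ^n}$, where $Z^n$ is the unique iterate of $Z$ on $\tau$. This segment does not depend on $T$, so it contains all homoclinic points on $\tau$, and (4) holds.
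\end{proof}

\subsection{Existence of homoclinic points on the boundary}\label{subsec:closed}

\begin{theorem}\label{thm:closed}
The set $\mathcal H$ is closed in the strip $a>0$, $0<b<1$.
\end{theorem}

\begin{proof}
Let $\mathcal U=\{x>0,\ s_X<0\}$. If $a+b>1$, $r$ is odd or infinite, and
\begin{equation}\label{eq:U}
Z^{2j}\in\mathcal U\qquad(0\le2j<r),
\end{equation}
then $\mathcal C_0\cup L(\mathcal C)$ misses $\Cl\mathcal T$, so $(a,b)\notin\mathcal H$ by Lemma \ref{lem:convex}(2). We call this the \emph{criterion}.

Now fix $(a,b)\notin\mathcal H$. We show that no nearby pair is in $\mathcal H$. Since $\mathcal H\subset\{a+b>1\}$, we may assume $a+b\ge1$. If $a+b>1$, then the pair is non-crossing by Lemma \ref{lem:noncrossing}, and \eqref{eq:U} holds, because without homoclinic points the last inequality in \eqref{eq:sign} is strict.

\emph{Case 1: $a+b>1$ and $r$ is odd.} The finitely many strict inequalities \eqref{eq:U} and $Z^r_x>0$ persist. So for nearby pairs the alternation stops at an odd time not exceeding $r$, and the criterion applies.

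\emph{Case 2: $a+b=1$, or $a+b>1$ and $r=\infty$.} The formulas for $Z$, $s_X$ and $\Phi$ make sense and are continuous on the whole strip. The fixed point
\begin{equation*}
P=\frac{\bigl(1+a-b,\ b(1-a-b)\bigr)}{a^2+(1-b)^2}
\end{equation*}
of $\Phi$ lies below and to the right of $X$, hence in $\mathcal U$. If $a+b=1$, then $Z=P$. If $r=\infty$, then
\begin{equation*}
0\ge Z^3_x=1-a-b+(2b-a^2)Z^1_x=(1-\mu^2+2b-a^2)Z^1_x,
\end{equation*}
so $a^2<1+2b$. In both situations $a<1+b$, and $\Phi^j(Z)\in\mathcal U$ for all $j\ge0$. The linear part of $\Phi$ has determinant $b^2<1$ and trace $2b-a^2$, with $|2b-a^2|<1+b^2$, so its spectral radius is less than $1$. Thus $\Phi^j(Z)\to P$ uniformly for nearby pairs, and the relations $\Phi^j(Z)\in\mathcal U$, $j\ge0$, all hold on a neighborhood of $(a,b)$. For pairs in this neighborhood with $a+b>1$, \eqref{eq:edges} shows that $r$ is not even and that the criterion applies.

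\emph{Case 3: $a+b>1$ and $r=2m$.} Suppose that pairs $(a_i,b_i)\in\mathcal H$ converge to $(a,b)$. For the $i$th map, define $\mathcal C_i$ by \eqref{eq:halfplanes}, keeping $m$ fixed. For large $i$, this is a convex polygon whose vertices converge to those of $\mathcal C$. It has the points $Z$ and $Z^{-1}$ of the $i$th map as vertices, and the corresponding point $E$ on its vertical side. So the proof of Lemma \ref{lem:convex}(1) applies to it.

Choose a homoclinic orbit of the $i$th map, and let $S_i\in\mathcal C_i$ be its last point in $\{x\ge0\}$ strictly before it reaches $\tau$, say $k_i\ge1$ steps before. With all quantities taken for the $i$th map,
\begin{equation*}
s_Y(S_i^{k_i})=\lambda^{k_i-1}s_Y(S_i^1),
\end{equation*}
and the left side is bounded in $i$. Along a subsequence, $S_i\to S\in\mathcal C$. The vertices of the convex polygon $L(\mathcal C)$ lie on $W_X^u$, so $s_Y(S^1)>0$ by Lemma \ref{lem:avoid}. Hence the $k_i$ are bounded along this subsequence, and $S^k\in\tau$ for some $k\ge1$. This contradicts the second claim of Lemma \ref{lem:key}.
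\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(a,b)\in\partial\mathcal H$. By Theorem \ref{thm:closed}, the pair belongs to $\mathcal H$, so $a+b>1$. It is non-crossing by Lemma \ref{lem:noncrossing}, and Theorem \ref{thm:class} applies.
\end{proof}

\end{document}
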